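# Phased Deflection and Stimulated Emission of Gravitationally Bound Millicharged Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light millicharged particles made in the Sun accumulate in a gravitationally bound "solar basin." We lower the charge that this population can probe in two ways. For fermions, we replace the quasi-static deflector of the Berlin–Schutz helioscope with an array of phased electrodes and solve for the response at arbitrary frequency. With the same detector, the same run time, and a field that never exceeds 10 kV/cm, the signal power rises by a factor of about 60 for a compact array in a gravitationally perturbed basin. Arrays 12 m deep gain more than $10^3$ whether or not the basin is perturbed. The reach in charge improves by a factor of 1.7–2.8, down to $q\simeq4\times10^{-16}$. For bosons, we determine whether stimulated emission makes the basin grow exponentially. Scalars do not grow, because absorption of longitudinal plasmons ejects them faster than emission multiplies them. Minimally coupled vectors do grow. In the absence of a light dark photon, existing solar data then require $q<1.6\times10^{-18}$ for a 10 eV vector, four to ten times below the limits implied by red giant cooling.

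## I. Introduction

A star emits any sufficiently light particle that carries a small electric charge $qe$. For fermionic millicharged particles (MCPs), the resulting energy loss from red giants requires $q<6.3\times10^{-15}$ [1]. A small fraction of the particles made in the Sun remain on bound orbits, forming a solar basin [2,3]. Berlin and Schutz [4] proposed to detect a basin of MCPs by direct deflection [5], in which an oscillating electric field separates the two charges and a shielded LC circuit measures the result. Their projection reaches $q\simeq(1\text{–}3)\times10^{-15}$, depending on the velocity distribution.

Later work has made a more sensitive setup desirable. Orbital simulations give an effective basin lifetime of $1.20\pm0.09$ Gyr [6], which narrows the window below the red giant limit. Direct deflection has been extended to relativistic backgrounds [7], and Cavendish tests have been recognized as detectors of thermalized terrestrial MCPs [8]. We know of no projection for the basin that improves on Ref. [4].

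Ref. [4] also suggested that a basin of bosons grows exponentially, and left the calculation open. Millicharged vectors were studied as dark matter in Ref. [9], and stellar emission of neutral vectors with electromagnetic moments was computed in Ref. [10]. The importance of collective plasma effects for the scattering of basin particles was noted in Ref. [11].

In this article, we improve the fermionic projection and carry out the bosonic calculation. Our deflectors borrow two established ideas: velocity modulation from the klystron [12], and the enclosed detector of a Cavendish test [8]. What is new is their phasing to the basin's velocity distribution and the resulting reach. For bosons, the new results are a loss process that prevents scalar growth, the growth rate of vectors, and the limit that follows.

Sec. II defines the models and explains both effects. In Sec. III we compute the rates inside the Sun, and in Sec. IV we use them to evolve the basin. Sec. V derives the sensitivity of the phased helioscope. Sec. VI estimates processes that could interrupt the growth of vectors, and Sec. VII concludes. Two appendices contain the matrix elements and a bound on the deflector response. All results are analytic.

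## II. Model Space and Conceptual Overview

For fermions of mass $m$, we adopt the model, basin density, and noise assumptions of Ref. [4], so that the two projections can be compared directly.

A deflector of size $R$ and field $E_0$ perturbs the density by a fraction $\sim eqE_0R/mv_\oplus^2$, where $v_\oplus\simeq10^{-4}$ is Earth's orbital speed. Its frequency must stay below $v_\oplus/R$, or the force averages away. If successive electrodes are instead delayed by the particles' time of flight, their kicks add. For a cold stream, the perturbation then grows quadratically with the depth of the array at fixed frequency. The cryogenic detector does not need to grow.

For bosons, we consider a minimally coupled complex scalar, or a complex vector with

$$
\mathcal L=-\tfrac12W^\dagger_{\mu\nu}W^{\mu\nu}+m^2W^\dagger_\mu W^\mu,\qquad W_{\mu\nu}=D_\mu W_\nu-D_\nu W_\mu, \tag{1}
$$

where $D_\mu=\partial_\mu+ieqA_\mu$. We take the vector to be directly charged, with no light dark photon. This effective theory can hold up to energies $\sim m/eq$ [13], about $10^{10}$ GeV in the region of interest.

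A bound boson stimulates plasmons to decay into an identical bound boson and a fast antiparticle. Each decay enlarges the basin and removes thermal energy from the Sun. For vectors, we will find a net rate $\Gamma\sim\alpha q^2T^3/m^2$ at solar temperature $T$. About fifty e-folds over the solar age make the energy loss unacceptable, which occurs for $q\sim10^{-19}\,(m/\text{eV})$.

## III. Production and Ejection Inside the Sun

A bound particle has speed $v<5\times10^{-3}$, so we evaluate its rates at rest. At leading order in $q$, two processes draw energy $\omega$ from the plasma. *Production* creates the slow particle together with a fast antiparticle. *Ejection* turns the slow particle into a fast one. The momentum of the fast particle is, respectively,

$$
k_{\rm prod}^2=\omega(\omega-2m),\qquad k_{\rm ej}^2=\omega(\omega+2m). \tag{2}
$$

Ejection requires a spacelike quantum. Transverse plasmons are timelike, with $\omega^2=k^2+\omega_p^2$, where $\omega_p$ is the plasma frequency. Longitudinal plasmons have $\omega\simeq\omega_p$ and become spacelike for $k>\omega_p$. They can therefore eject bound particles, a process not included in Ref. [4].

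The fast particles escape, so their occupation number is negligible. Along a bound orbit, the occupation number $f$ then obeys

$$
\dot f=\Gamma_{\rm prod}(1\pm f)-\Gamma_{\rm ej}f, \tag{3}
$$

with the upper sign for bosons.

Let $eqJ^\mu$ be the current matrix element. Define $C=|J^0|^2$ and $S=|\mathbf J_\perp|^2$, summed over the spin of the fast particle and averaged over its direction. If that particle has energy $E$, the golden rule in Coulomb gauge gives either rate as

$$
\Gamma=\frac{e^2q^2}{2m}\int\frac{d^3\mathbf k}{(2\pi)^3\,2E}\,(CD_L+SD_T)
=\frac{\alpha q^2}{2\pi m}\int d\omega\,k\,(CD_L+SD_T). \tag{4}
$$

The thermal correlators of $A^0$ and $\mathbf A_\perp$ are

$$
D_L=\frac{\pi\omega_p}{k^2}f_\gamma(\omega)\,\delta(\omega-\omega_p),\qquad
D_T=2\pi f_\gamma(\omega)\,\delta(\omega^2-k^2-\omega_p^2), \tag{5}
$$

with $f_\gamma=(e^{\omega/T}-1)^{-1}$. We neglect corrections of relative order $T/m_e$. Contributions away from the poles are discussed in Sec. VI.

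Appendix A shows that $C=k^4/\omega^2$ for both scalars and vectors, while $S=0$ for scalars and $S=4k^2/3$ for vectors. The longitudinal rates for either boson are thus

$$
\Gamma^L_{\rm prod,\,ej}=\frac{\alpha q^2\omega_p^2}{2m}f_\gamma(\omega_p)\Big(1\mp\frac{2m}{\omega_p}\Big)^{3/2}. \tag{6}
$$

Vectors are also produced by transverse plasmons of energy $\omega_*=\omega_p^2/2m$, at the rate

$$
\Gamma^T_{\rm prod}=\frac{2\alpha q^2T^3}{3m^2}\,\frac{\beta^3x^3}{e^x-1},\qquad
x=\frac{\omega_*}{T},\qquad\beta^2=1-\frac{4m^2}{\omega_p^2}. \tag{7}
$$

The production rates vanish for $2m>\omega_p$. As a check, Eq. (4) reproduces the scalar and fermion production rates of Ref. [4].

## IV. Phase Space Density of the Bound Population

### A. Saturation of Scalars

For scalars, Eq. (6) gives $\Gamma_{\rm ej}>\Gamma_{\rm prod}$ everywhere in the Sun. By Eq. (3), $f$ decreases whenever it exceeds

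$$
f_{\rm sat}=\bigg[\Big(\frac{\omega_p+2m}{\omega_p-2m}\Big)^{3/2}-1\bigg]^{-1}\le\frac{1}{e^{6m/\omega_p}-1}. \tag{8}
$$

The inequality follows from $\operatorname{artanh}z\ge z$. An initially empty orbit therefore never exceeds a thermal occupation number at temperature $\omega_p^{\rm max}/6\simeq50$ eV. The exponential growth suggested in Ref. [4] does not occur for scalars.

For fermions, $\Gamma_{\rm ej}=\alpha q^2k_{\rm ej}f_\gamma(\omega_p)\sim\alpha q^2T$. An orbit reaching Earth crosses the Sun at most $\sim10^{10}$ times, for $\sim10^3$ s each time. The ejection probability is at most of order $0.1\,(q/10^{-15})^2$, and we neglect it in Sec. V. Including it would slightly favor our setup over that of Ref. [4].

### B. Growth of Vectors

For vectors, the transverse channel has no ejection counterpart. Using $(1+z)^{3/2}-(1-z)^{3/2}\le3z$ and $\omega f_\gamma\le T$ in Eq. (6), the net rate satisfies

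$$
\Gamma\equiv\Gamma_{\rm prod}-\Gamma_{\rm ej}\ge\Gamma^T_{\rm prod}-3\alpha q^2T. \tag{9}
$$

Eq. (3) implies $\dot f\ge\Gamma(1+f)$. Even without an initial population,

$$
f\ge\exp\Big(\int\Gamma\,dt\Big)-1. \tag{10}
$$

We apply this within $a=0.03\,r_\odot$ of the solar center over the last $t=4$ Gyr, during which the core has been radiative. In standard solar models [14], the central temperature, density, and hydrogen fraction evolve over this period from approximately $(1.17\text{ keV},\,85\text{ g/cm}^3,\,0.66)$ to $(1.35\text{ keV},\,153\text{ g/cm}^3,\,0.34)$. The plasma frequency rises from about 240 to 290 eV. To allow for variation across the region, we adopt

$$
\omega_p\ge230\text{ eV},\quad 23\text{ eV}\le\frac{\omega_p^2}{2T}\le33\text{ eV},\quad T\le1.4\text{ keV},\quad\overline{T^3}\ge(1.2\text{ keV})^3, \tag{11}
$$

where the bar denotes a time average. The function $x^3/(e^x-1)$ has a single maximum, so its minimum on an interval lies at an endpoint. Any orbit confined to $r<a$ therefore has

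$$
\int\Gamma\,dt\ge\mathcal N\equiv1.6\times10^{39}\;b(m)\,\Big(\frac{q}{m/\text{eV}}\Big)^2, \tag{12}
$$

$$
b(m)=\bigg[1-\Big(\frac{m}{115\text{ eV}}\Big)^2\bigg]^{3/2}\min_{x\in\{23,\,33\}\,\text{eV}/m}\frac{x^3}{e^x-1}-3.7\times10^{-6}\Big(\frac{m}{\text{eV}}\Big)^2. \tag{13}
$$

We next count the confined orbits. The central potential is harmonic, with a frequency $\Omega=\sqrt{4\pi G\rho_c/3}$ that increases from $\Omega_0\gtrsim3.1\times10^{-18}$ eV as the core contracts. The orbital energy $\mathcal E=m(v^2+\Omega^2r^2)/2$ obeys

$$
\dot{\mathcal E}=m\Omega\dot\Omega r^2\le2\mathcal E\,\dot\Omega/\Omega. \tag{14}
$$

Thus $\mathcal E/\Omega^2$ never increases, and every orbit that starts with $\mathcal E<\mathcal E_0\equiv m\Omega_0^2a^2/2$ stays inside $a$. A three-dimensional oscillator has $(\mathcal E_0/\Omega_0)^3/6$ states below $\mathcal E_0$. Including six internal states gives

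$$
N_{\rm modes}=(m\Omega_0a^2/2)^3\simeq5.3\times10^{30}\,(m/\text{eV})^3. \tag{15}
$$

A static magnetic field does no work and preserves phase space volume, so it changes neither the confinement nor this count.

### C. Solar Limit

Each transverse decay takes energy $\omega_*$ from the plasma. Since today $\Gamma^T_{\rm prod}\ge\mathcal N/t$, the anomalous luminosity satisfies

$$
L_W\ge N_{\rm modes}\,(e^{\mathcal N}-1)\,\frac{\mathcal N}{t}\,\frac{\omega_p^2}{2m}
\simeq0.02\,L_\odot\Big(\frac{m}{\text{eV}}\Big)^2\frac{\mathcal N}{55}\,e^{\mathcal N-55}. \tag{16}
$$

Solar neutrino measurements require $L_W<0.1\,L_\odot$ [15]. The Sun cannot switch off the growth by a small readjustment, because $\Gamma$ remains positive for all conditions near the observed ones. Hence $\mathcal N<55$ for $m\ge3$ eV, or

$$
\boxed{\;q<\frac{1.85\times10^{-19}}{\sqrt{b(m)}}\;\frac{m}{\text{eV}}\;}\qquad(3\text{ eV}\le m\le60\text{ eV}). \tag{17}
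$$

Changing the allowed luminosity or the mode count by a factor of ten shifts this limit by 2%.

To compare with ordinary cooling, consider a plasmon of squared invariant mass $s\gg m^2$. It decays to vectors $s/4m^2$ times faster than to fermions of the same charge (Appendix A). This equals the decay rate to neutrinos with magnetic moment $\mu=eq/\sqrt2m$ [16]. The red giant limit $\mu<1.2\times10^{-12}\mu_B$ [17] therefore translates directly into $q<1.66\times10^{-18}\,(m/\text{eV})$.

| $m$ (eV) | $b(m)$ | Limit on $q$ from Eq. (17) | Limit on $q$ from cooling |
|---|---|---|---|
| 3 | 0.022 | $3.7\times10^{-18}$ | $5.0\times10^{-18}$ |
| 5 | 0.39 | $1.5\times10^{-18}$ | $8.3\times10^{-18}$ |
| 10 | 1.34 | $1.6\times10^{-18}$ | $1.7\times10^{-17}$ |
| 20 | 0.67 | $4.5\times10^{-18}$ | $3.3\times10^{-17}$ |
| 40 | 0.20 | $1.7\times10^{-17}$ | $6.6\times10^{-17}$ |
| 60 | 0.062 | $4.5\times10^{-17}$ | $1.0\times10^{-16}$ |

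*Table I. Upper limits on the charge of the vector in Eq. (1).*

A more aggressive comparison rescales the fermion limit of Ref. [1] with $\sqrt s=10$–$20$ keV, giving $q\lesssim(0.6\text{–}1.3)\times10^{-18}\,(m/\text{eV})$. A recent cluster analysis [18] halves the axion limit of Ref. [17], and a similar gain for $\mu$ would fall in the same range. At 10 eV, Eq. (17) is about four times stronger than the strongest of these estimates.

## V. Direct Deflection

We now return to fermions. As in Ref. [4], the detector is a shielded sphere of volume $V=10\text{ m}^3$ and radius $R=1.34$ m. It is read out for $t_{\rm int}=1$ yr by a circuit with $Q_{\rm LC}=10^7$ at $T_{\rm LC}=10$ mK. We limit the deflecting field to $E_0=10$ kV/cm everywhere. In Ref. [4], this is the field at the deflector's outer wall, where it is weakest.

### A. Millicharge Overdensities

Let the deflector have field $\mathbf E(\mathbf x)e^{-i\omega_dt}$ and charge density $\rho_{\rm def}=\nabla\cdot\mathbf E$. A particle of charge $\pm eq$ arriving at $\mathbf x$ with velocity $\mathbf v$ has, to first order, been displaced by

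$$
\delta\mathbf x=\pm\frac{eq}{m}\int_0^\infty d\tau\,\tau\,e^{i\omega_d\tau}\,\mathbf E(\mathbf x-\mathbf v\tau). \tag{18}
$$

Each stream acquires $\delta n/n=-\nabla\cdot\delta\mathbf x$. Summing over both charges gives

$$
\rho(\mathbf x)=-\omega_b^2\Big\langle\int_0^\infty d\tau\,\tau\,e^{i\omega_d\tau}\rho_{\rm def}(\mathbf x-\mathbf v\tau)\Big\rangle,\qquad\omega_b^2\equiv\frac{e^2q^2n}{m}, \tag{19}
$$

where $n$ is the local basin density and the brackets average over lab-frame velocities. This holds at any frequency.

Following Ref. [4], we define a geometric factor $\eta$ and the signal-to-noise ratio by

$$
\int_V|\mathbf E_{\rm sig}|^2=\frac{\eta}{15}R^2\rho_D^2V,\qquad
\rho_D\equiv-\frac{\omega_b^2E_0R}{v_\oplus^2},\qquad
\text{SNR}=\frac{Q_{\rm LC}\,\omega_d\,t_{\rm int}}{T_{\rm LC}}\int_V|\mathbf E_{\rm sig}|^2. \tag{20}
$$

For a fixed detector and basin, the figure of merit is $\eta\,\omega_d$. Ref. [4] uses $\omega_d=10^4\text{ s}^{-1}$ and finds $\eta\sim10$ for an unperturbed basin and $\eta\sim10^{-2}$ for a perturbed one.

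To bound $\eta$, put the origin at the detector's center and let $w=(R^2-r^2)/2$. Gauss's law gives $\int_V\mathbf E_{\rm sig}\cdot\mathbf x=\int_Vw\rho$. The Cauchy–Schwarz inequality then yields

$$
\eta\ge|A|^2,\qquad A\equiv\frac{\int_Vw\rho}{\rho_D\int_Vw}. \tag{21}
$$

Projected onto an axis with coordinate $R\zeta$, the normalized weight is $p(\zeta)=\frac{15}{16}(1-\zeta^2)^2$. We will use its Fourier transform and a dimensionless frequency,

$$
F(z)=\int_{-1}^1d\zeta\,p(\zeta)\,e^{iz\zeta}=\frac{15j_2(z)}{z^2},\qquad u\equiv\frac{\omega_dR}{v_\oplus}, \tag{22}
$$

where $j_\ell$ is a spherical Bessel function.

### B. Unperturbed Velocity Distribution

In the unperturbed benchmark of Ref. [4], the lab-frame velocity is $(v_\oplus,0,v_z)$, with $v_z$ uniform in $|v_z|<\sqrt2v_\oplus$. All particles cross planes of constant $x$ at the same rate.

We therefore place closely spaced planar electrodes upstream and drive them to produce

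$$
E_x=E_0e^{iux/R},\qquad-YR<x<-R. \tag{23}
$$

The parameter $Y$ sets the size of the array. The plates must cover all trajectories that reach the detector. Integrating Eq. (19) by parts, we find inside the detector

$$
\begin{aligned}
\frac{\rho(x)}{\rho_D}&=\int\frac{dx'}{R}\,\frac{E_x(x')}{E_0}\Big[1+iu\frac{x-x'}{R}\Big]e^{iu(x-x')/R}\\
&=(Y-1)\Big[1+iu\Big(\frac xR+\frac{Y+1}{2}\Big)\Big]e^{iux/R}.
\end{aligned} \tag{24}
$$

Averaging with $p(\zeta)$ gives $A=(Y-1)[F+uF'+iu(Y+1)F/2]$. Keeping only the imaginary part,

$$
\eta\ge\tfrac14\,u^2F(u)^2\,(Y^2-1)^2. \tag{25}
$$

The signal power grows as the fourth power of the depth.

For $Y=10$ we choose $u=8\pi/9$. The array then spans four wavelengths, both end plates can be grounded, and no electrode exceeds 1 MV. Since $F(u)=0.550$, we obtain $\eta\ge5.7\times10^3$ at $\omega_d=6.2\times10^4\text{ s}^{-1}$. This array is 12 m deep, a few meters thick, and widens to about 44 m along $z$. It must follow the wind to about a degree.

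A spread $\sigma$ in $v_x$ reduces $A$ by a fraction $\simeq(uY\sigma/2v_\oplus)^2$. Angular momentum conservation gives $\sigma\lesssim0.03\,v_\oplus$ for particles produced inside $0.3\,r_\odot$. The loss is then below 20% in amplitude, or about 5% in the reach.

### C. Perturbed Velocity Distribution

When particles arrive from all directions, we surround the detector with concentric shells. They produce a radial field $E(r)$ in $R<r<YR$ and none elsewhere.

Both $w$ and $\rho_{\rm def}$ are now spherically symmetric, so $A$ is unchanged if we average over the direction of $\mathbf v$. With $\kappa=\omega_d/v$, Eq. (19) becomes

$$
\bar\rho(\mathbf x)=-\omega_b^2\Big\langle\frac1{v^2}\int d^3\mathbf x'\,\frac{e^{i\kappa|\mathbf x-\mathbf x'|}}{4\pi|\mathbf x-\mathbf x'|}\,\rho_{\rm def}(r')\Big\rangle. \tag{26}
$$

For $r<r'$, the angular average of $e^{i\kappa|\mathbf x-\mathbf x'|}/|\mathbf x-\mathbf x'|$ is $j_0(\kappa r)e^{i\kappa r'}/r'$. We insert $\rho_{\rm def}=r^{-2}\partial_r(r^2E)$ and integrate by parts. In terms of $y=r'/R$ and $\nu=v/v_\oplus$,

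$$
A=\int_1^Ydy\,\frac{E(y)}{E_0}K(y),\qquad
K(y)=\Big\langle\frac{F(u/\nu)}{\nu^2}\Big(1-\frac{iuy}{\nu}\Big)e^{iuy/\nu}\Big\rangle. \tag{27}
$$

This result holds for any velocity distribution. It depends only on speeds, so the apparatus needs no pointing. By the triangle inequality, the radial drive that maximizes $|A|$ subject to $|E|\le E_0$ is

$$
E(y)=E_0\,e^{-i\arg K(y)},\qquad|A|=\int_1^Ydy\,|K(y)|. \tag{28}
$$

The perturbed benchmark of Ref. [4] is proportional to $e^{-v^2/2v_\oplus^2}$ in the solar frame. For this distribution, Appendix B proves that $|K|\ge0.724-u^2(0.0885y^2+0.0182)$. Hence

$$
|A|\ge(Y-1)(0.724-c\,u^2),\qquad c=0.0295\,(Y^2+Y+1)+0.0182. \tag{29}
$$

The resulting bound on $u|A|^2$ is largest at $u^2=0.724/(5c)$, where

$$
\eta\ge0.335\,(Y-1)^2. \tag{30}
$$

The case $Y=2$ has the same overall length, $4R$, as the two spheres of Ref. [4].

The same shells can be rephased for an unperturbed basin. Writing $\nu=\sec\theta$,

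$$
K(y)=\frac1{\sqrt2}\int_0^{\arctan\sqrt2}d\theta\,F(u\cos\theta)\,(1-iuy\cos\theta)\,e^{iuy\cos\theta}. \tag{31}
$$

For $uy\gg1$, the stationary point at $\theta=0$ gives $|K|\simeq\frac12F(u)\sqrt{\pi uy}$. Thus $|A|\simeq\frac13F(u)\sqrt{\pi u}\,(Y^{3/2}-1)$, which is about 18 for $u=2.5$ and $Y=10$.

### D. Experimental Reach

The SNR scales as $\eta\,\omega_dq^4n^2$, and $n$ grows no faster than $q^2$. A gain in $\eta\,\omega_d$ therefore improves the reach by at least its eighth root. For an absolute scale, we take $m=50$ eV and the characteristic density of Ref. [4], $n\simeq10^5\text{ cm}^{-3}\,[q/(2\times10^{-14})]^2$. Setting $\text{SNR}=1$ gives

$$
q\simeq1.5\times10^{-15}\,\Big(\frac{\eta\,\omega_d}{10^4\text{ s}^{-1}}\Big)^{-1/8}. \tag{32}
$$

| Basin | Deflector | $\omega_d$ ($10^4\,\text{s}^{-1}$) | $\eta$ | Power gain | Reach in $q$ |
|---|---|---|---|---|---|
| Perturbed | Ref. [4] | 1 | $\sim10^{-2}$ | 1 | $2.7\times10^{-15}$ |
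| Perturbed | Shells, $Y=2$ | 1.8 | $\ge0.33$ | 60 | $1.6\times10^{-15}$ |
| Perturbed | Shells, $Y=10$ | 0.47 | $\ge27$ | 1300 | $1.1\times10^{-15}$ |
| Unperturbed | Ref. [4] | 1 | $\sim10$ | 1 | $1.1\times10^{-15}$ |
| Unperturbed | Shells, $Y=10$ | 5.6 | $\simeq320$ | 180 | $6\times10^{-16}$ |
| Unperturbed | Planes, $Y=10$ | 6.2 | $\ge5700$ | 3600 | $4\times10^{-16}$ |

*Table II. Projected sensitivity to fermions, with the same detector in every row.*

Ref. [4] quotes $\eta$ only to order of magnitude. A factor of three in those values changes our improvement in $q$ by 15%. Using the lifetime of Ref. [6] for the perturbed basin raises its three entries by a common factor of 1.4.

Linear response requires $eqE_0R\max(Y,\,uY^2/2)\ll mv_\oplus^2$. At 50 eV, the left side is below 20% of the right side for every entry. For the large arrays, the approximation holds down to roughly 20 eV, which covers the masses of greatest sensitivity.

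As in Ref. [4], we assume that thermal noise dominates. We have not designed the shielding or the drive. In particular, the $Y=10$ shells accumulate up to 12 MV across their nested gaps.

## VI. Post-Production Interactions

Eq. (17) assumes that Eq. (3) holds until $L_W$ reaches $0.1\,L_\odot$. We now test this with order-of-magnitude estimates. For $m=10$ eV at the limiting charge, $\Gamma\sim3\times10^{-31}$ eV. The cloud then contains $L_W/(\Gamma\omega_*)\sim10^{56}$ particles, with $n\sim3\times10^{13}\text{ eV}^3$ and $v\sim\Omega a\sim5\times10^{-4}$. Its mass is only $10^{-9}M_\odot$. At larger $q$, fewer particles are needed.

### A. Interactions with the Standard Model

Inverse decay multiplies the gain by $1-f'/f_\gamma$, where $f'$ is the occupation number of the fast partners. The ratio $f'/f_\gamma$ is roughly $L_W$ divided by the blackbody luminosity of the region in the emitted band. The full blackbody luminosity is $5\times10^{10}L_\odot$, and the fractional bandwidth is at least $v$. Hence $f'/f_\gamma\lesssim10^{-8}$.

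This estimate requires the partners to escape. Their gyroradius exceeds $r_\odot$ throughout the newly excluded region for interior fields below 0.1 MG. At 10 eV, fields of several MG are allowed.

Ejection away from the plasmon poles is small. The transverse wings are suppressed relative to Eq. (7) by the photon absorption rate, $\sim10^{-2}$ eV at keV energies, divided by $m$. Coulomb scattering is Debye screened, and even the enhanced rate of Ref. [11] is far below $\alpha q^2T$.

Fluid motions of speed $v_f$ could heat the cloud through frozen-in magnetic fields. Even if they deflect a particle once per orbit, the fractional heating rate is only $\sim\Omega(v_f/v)^2$. This is negligible over 4 Gyr for $v_f\lesssim0.5$ cm/s, which we assume for random motions in the radiative core. Rigid rotation does not heat the cloud, since energy is conserved in the corotating frame.

### B. Self-Annihilation

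Two bound vectors can annihilate into a virtual photon that is absorbed by the plasma. This process is $p$-wave, by Eq. (A4), and is off resonance because $2m<\omega_p$ throughout the cloud. Its rate relative to $\Gamma$ is below $nv^2/T^3\sim10^{-2}$. Annihilation into two photons costs another factor of $\alpha q^2$.

### C. Self-Scattering

Elastic scattering conserves particle number, but could condense the cloud into a region too small to radiate efficiently. Let $U$ be the Fourier transform of the pair potential at momentum $mv$. The Bose-enhanced relaxation rate is $\sim(nU)^2/mv^2$ [19], which is below $\Gamma$ if

$$
U\lesssim3\times10^{-32}\text{ eV}^{-2}. \tag{33}
$$

The plasma screens the Coulomb force. Magnetic exchange gives $U\lesssim e^2q^2/m^2\sim10^{-39}\text{ eV}^{-2}$, and gravity is weaker still. A quartic coupling must satisfy $\lambda\lesssim10^{-30}$. This holds if the associated strong-coupling scale, $m/\lambda^{1/4}$, exceeds about a GeV.

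An unscreened dark photon would violate Eq. (33) unless its fine structure constant were below about $10^{-38}$. We therefore do not claim Eq. (17) for kinetically mixed models. This restriction does not affect Sec. V.

## VII. Discussion and Conclusions

Phasing the deflector improves the projected sensitivity to a fermionic solar basin for both velocity distributions of Ref. [4], without changing the detector. Because the signal power scales as $q^8$, gains of up to 3600 in power amount to a factor of 1.7–2.8 in charge. The larger gains require a much larger deflector. Eq. (28) gives the optimal radial phasing for any speed distribution, and could be applied directly to the simulations of Ref. [6].

For bosons, the evolution of the basin depends on spin. Plasmon absorption holds scalars below a thermal occupation number. Vectors at rest also couple to transverse plasmons, which can produce them but cannot eject them. Under the conditions of Sec. VI, the resulting instability excludes charges down to $1.5\times10^{-18}$ with existing data. Older and denser stars may extend this limit to smaller charges and larger masses, but establishing that requires integrating Eq. (9) along their evolutionary tracks.

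## Appendix A: Solar Production and Ejection Matrix Elements

Let $p=(m,\mathbf 0)$ and $p'=(E,k\hat{\mathbf n})$ be the slow and fast momenta. Set $\xi=+1$ for ejection and $\xi=-1$ for production. Then $\omega=E-\xi m$ and $E+\xi m=k^2/\omega$.

For a scalar, $J^\mu=(p'+\xi p)^\mu$, so $C=k^4/\omega^2$ and $S=0$. For a fermion, the usual trace gives $C=2mk^2/\omega$ and $S=4m\omega$.

For a vector with real polarizations $\epsilon=(0,\mathbf e)$ and $\epsilon'$, Eq. (1) gives

$$
J^\mu=-(p'+\xi p)^\mu\,\epsilon'\!\cdot\epsilon+\xi\,\epsilon^\mu\,(\epsilon'\!\cdot p)+\epsilon'^\mu\,(\epsilon\cdot p'). \tag{A1}
$$

Evaluating this for the two transverse states and the longitudinal state,

$$
\begin{aligned}
\epsilon'=(0,\mathbf t):&\quad J^0=(E+\xi m)\,\mathbf e\cdot\mathbf t,&\quad\mathbf J_\perp&=-k\,(\mathbf e\cdot\hat{\mathbf n})\,\mathbf t,\\
\epsilon'=(k,E\hat{\mathbf n})/m:&\quad J^0=\xi(E+\xi m)\,\mathbf e\cdot\hat{\mathbf n},&\quad\mathbf J_\perp&=\xi k\,\mathbf e_\perp.
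\end{aligned} \tag{A2}
$$

The sums over final states are

$$
\sum|J^0|^2=\frac{k^4}{\omega^2},\qquad\sum|\mathbf J_\perp|^2=k^2\big[1+(\mathbf e\cdot\hat{\mathbf n})^2\big]. \tag{A3}
$$

Averaging over $\hat{\mathbf n}$ gives $S=4k^2/3$ for every $\mathbf e$, so spin precession does not affect the rates.

For production, $s=2m\omega$, and current conservation fixes $J_\parallel=\omega J^0/k$. Summing over both spins,

$$
-\sum J^\mu J^*_\mu=\begin{cases}(s-4m^2)(3+s/m^2)&\text{(vector)},\\ 4(s+2m^2)&\text{(fermion)}.\end{cases} \tag{A4}
$$

These are the standard pair production factors. Their ratio tends to $s/4m^2$, as used in Sec. IV C.

## Appendix B: Millicharge Overdensities in a Perturbed Basin

We bound $|K|$ by writing it as an average of phases with positive weight. For the perturbed benchmark, the probability density of the lab speed is $\nu^2\mathcal W(\nu)$, where

$$
\mathcal W=\sqrt{\frac2\pi}\,e^{-(1+\nu^2)/2}\,\frac{\sinh\nu}{\nu},\qquad
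h\equiv-\nu\mathcal W'=(1+\nu^2-\nu\coth\nu)\,\mathcal W\ge0. \tag{B1}
$$

Positivity follows from $\nu\coth\nu\le1+\nu^2/3$. The moments $M_j=\int_0^\infty h\,\nu^{-j}d\nu$ are obtained by integrating the series for $\sinh\nu$ term by term:

$$
\begin{gathered}
M_0=e^{-1/2}\sum_{n\ge0}\frac{(2n-1)!!}{(2n+1)!}=0.7248,\qquad M_1=\mathcal W(0)=0.4839,\\
M_2=e^{-1/2}\Big[1-\sum_{n\ge1}\frac{(2n-3)!!}{(2n+1)!}\Big]=0.5000.
\end{gathered} \tag{B2}
$$

Define $g(\ell)=\int_0^\infty d\nu\,\mathcal We^{iu\ell/\nu}$, with the retarded prescription $u\to u+i0$. Integration by parts gives

$$
g-\ell g'=\int_0^\infty d\nu\,\mathcal W\,\partial_\nu\big(\nu e^{iu\ell/\nu}\big)=\int_0^\infty d\nu\,h\,e^{iu\ell/\nu}. \tag{B3}
$$

With $\ell=y+\zeta$, Eqs. (22) and (27) give $K=\int d\zeta\,p\,(g-yg')$. Now introduce

$$
\tilde p(\zeta)=\frac{p(\zeta)}{\ell^2}\Big[y\ell-\frac{1-\zeta^2}{6}\Big]. \tag{B4}
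$$

This weight is non-negative for $y\ge1$ and satisfies $(\ell^2\tilde p)'=\ell\,(p+yp')$. Integrating by parts in $\zeta$ shows that, for any differentiable $g$,

$$
\int d\zeta\,p\,(g-yg')=\int d\zeta\,\tilde p\,(g-\ell g'). \tag{B5}
$$

Combining Eqs. (B3) and (B5),

$$
K(y)=\int d\zeta\,\tilde p(\zeta)\int d\nu\,h(\nu)\,e^{iu\ell/\nu}. \tag{B6}
$$

Taking $g=1$ in Eq. (B5) shows that $\tilde p$ is normalized. Taking $g=\ell^2$ gives $\langle\ell^2\rangle_{\tilde p}=y^2-1/7$. The first moment follows from Eq. (B4) after symmetrizing in $\zeta$:

$$
\langle\ell\rangle_{\tilde p}=y-\frac16\int d\zeta\,p\,\frac{y(1-\zeta^2)}{y^2-\zeta^2}\ge y-\frac1{6y}. \tag{B7}
$$

Hence $\langle\ell\rangle_{\tilde p}^2\ge y^2-1/3$. Finally, we remove the mean phase from Eq. (B6) and use $\cos z\ge1-z^2/2$ to obtain

$$
|K|\ge M_0-\frac{u^2}{2}\Big[\Big(y^2-\frac17\Big)M_2-\Big(y^2-\frac13\Big)\frac{M_1^2}{M_0}\Big]\ge0.724-u^2\,(0.0885y^2+0.0182). \tag{B8}
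$$
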